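\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
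\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Homology of dg-algebras of trivalent plane graphs]{The homology and the derived category of the dg-algebra of a trivalent plane graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sackel attached to every trivalent plane graph a non-commutative version of the Casals--Murphy dg-algebra. He found a bijection between classes of its rank $r$ representations over a field and classes of face colorings by $\Gr(r,2r)$. We promote this bijection to an equivalence of unbounded derived categories over an arbitrary commutative ring, for every graph except the theta graph, where no such equivalence exists. We also determine the dg-algebra up to quasi-isomorphism. For a bridgeless graph of genus $g\geq 1$, its homology is concentrated in degree zero, embeds in the free skew field on $g$ generators, and becomes a free ideal ring over every field. Colorings of finite rank detect every nonzero homology class. Finally, we compute the ranks of all homology modules of the original Casals--Murphy dg-algebra.
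\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a \textbf{trivalent plane graph}: a nonempty connected trivalent graph embedded in the oriented sphere $S^2$. It has $2g+2$ vertices, $3g+3$ edges and $n=g+3$ faces, where $g\geq0$ is its \textbf{genus}. We write $F$ for the set of faces. The double cover $\Lambda$ of $S^2$ branched at the vertices has genus $g$, and Treumann and Zaslow \cite{TZ} realized it as a Legendrian surface. A \textbf{bridge} is an edge with the same face on both sides. The only bridgeless graph of genus $0$ is the \textbf{theta graph}.

Casals and Murphy \cite{CM} associated to $G$ a dg-algebra $\cA$ with central coefficients in $\Z[H_1(\Lambda)]$. Sackel \cite{Sa} lifted it to a dg-algebra
$$\cB=\Z[\pi_1(\Lambda)]*\Z\langle F,x,y,z,w\rangle,$$
in which the faces have degree $1$ and $x,y,z,w$ have degree $2$. We recall the differential in Section \ref{sec:dga}. (This is the algebra called $\cB^+_{G,T}$ in \cite{Sa}. The version without the superscript is a destabilization of it, so our results apply to both.) He then proved the following form of the principle that `representations are sheaves'.

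\begin{thm}[{Sackel \cite[Theorem 1.12]{Sa}}]\label{thm:sackel}
Let $\F$ be a field and $r\geq1$. Conjugacy classes of dg-homomorphisms $\cB\to\Mat_r(\F)$ are in bijection with $\mathrm{PGL}_{2r}(\F)$-orbits of maps $F\to\Gr(r,2r;\F)$ which send neighboring faces to transverse subspaces.
\end{thm}

This is a statement about the set of isomorphism classes of finite-dimensional $H_0(\cB)$-modules. Our first goal is to extend it to all dg-modules, all morphisms and all ground rings. Our second goal is to compute the homology of $\cB$, and to show that the representations in Theorem \ref{thm:sackel} see all of it.

For dg-algebras defined by holomorphic curves, there are general comparisons with sheaves. One follows from work of Asplund and Ekholm \cite{AE} and of Ganatra, Pardon and Shende \cite{GPS}, and another was recently obtained by Liu \cite{Liu}. These results do not compute homology, and the identification of $\cB$ with a Legendrian contact dg-algebra is only sketched in \cite{Sa}. Granting that identification, they would lead one to expect the derived equivalence below. We neither use nor prove the identification; we work directly with $\cB$, over $\Z$. For the surfaces at hand, Rutherford and Sullivan \cite{RS} have recently recovered the rank one count from skein relations.

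Complete computations of homology are scarce. The closest precedent is the theorem of Casals and Simons \cite{CS} that the higher Legendrian contact homology of rainbow closures, which are links in $\mathbb{R}^3$, vanishes. Their proof uses derived Cohn localization of hereditary rings. For the tetrahedron, our answer is the pair of pants, in agreement with the computations of Nadler \cite{Na} and of Dimitroglou Rizell and Golovko \cite{DG} for the corresponding torus.

\subsection{Representations and derived colorings}

Let $k$ be a commutative ring. A subscript $k$ denotes base change from $\Z$. Let $\cQ$ be the path algebra over $k$ of the star-shaped quiver with one arm for each face. Thus a $\cQ$-module is a $k$-module $V$ together with linear maps $L_f\to V$ for $f\in F$.

\begin{defn}
A $\cQ$-module is a \textbf{coloring} if $L_f\oplus L_{f'}\to V$ is an isomorphism whenever $f$ and $f'$ lie on the two sides of an edge. A complex of $\cQ$-modules is a \textbf{derived coloring} if these maps are quasi-isomorphisms. Derived colorings form a full subcategory $\mathrm{DCol}(G;k)$ of the unbounded derived category $D(\cQ)$.
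\end{defn}

This is the combinatorial form of the category of compactly supported sheaves on $\mathbb{R}^3$ with singular support on $\Lambda$, with $L_f$ playing the role of the microstalk; compare \cite{TZ}. As in \cite{Sa}, only the combinatorial form will be used.

We also allow colors from the projective line over any associative ring $K$. Let $\PP^1(K)$ be the set of right submodules $L\subset K^2$ with $L\cong K\cong K^2/L$. If $G$ is bridgeless, fix three faces $f^\infty,f^0,f^1$ which meet at a vertex.

\begin{defn}
A \textbf{normalized $K$-coloring} is a map $F\to\PP^1(K)$ which sends neighboring faces to complementary submodules, and sends $f^\infty,f^0,f^1$ to $(1,0)K$, $(0,1)K$, $(1,1)K$ respectively.
\end{defn}

\begin{thm}\label{thm:derived}
Let $G$ be a trivalent plane graph.
\begin{itemize}
\item \textbf{Derived equivalence:} If $G$ is not the theta graph, then for every commutative ring $k$, tensoring with an explicit bimodule gives an equivalence
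$$D(\cB_k)\xrightarrow{\ \sim\ }\mathrm{DCol}(G;k).$$
It sends a dg-module $N$ to a derived coloring with $L_f\simeq N$ for all $f$.
\item \textbf{Arbitrary targets:} If $G$ is bridgeless, then for every ring $K$, dg-homomorphisms $\cB\to K$ are in bijection with normalized $K$-colorings, naturally in $K$. Conjugation by a unit $c$ corresponds to the action of $\mathrm{diag}(c,c)$. In particular, the scheme of rank $r$ representations of $\cB$ is isomorphic over $\Z$ to an open subscheme of $\Gr(r,2r)^g$.
\end{itemize}
\end{thm}

Theorem \ref{thm:sackel} is recovered by taking $k=\F$ and passing to isomorphism classes of $r$-dimensional modules in degree zero.

\subsection{The homology}

Set $R:=H_0(\cB)$. A \textbf{free ideal ring} is a nonzero ring in which every left ideal and every right ideal is free, of unique rank \cite{Co}.

\begin{thm}\label{thm:homology}
Let $G$ be bridgeless, of genus $g\geq1$.
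\begin{itemize}
\item \textbf{Vanishing:} For every commutative ring $k$, the projection $\cB_k\to R_k$ is a quasi-isomorphism.
\item \textbf{Free ideals:} For every field $k$, the ring $R_k$ is a free ideal ring.
\item \textbf{Detection:} For every field $k$, each nonzero element of $R_k$ acts nontrivially in some representation of finite rank over $k$.
\item \textbf{Rationality:} The generic normalized coloring embeds $R$ in the free skew field over $\Q$ on $g$ generators, and the image generates this skew field.
\end{itemize}
The remaining graphs behave as follows. If $G$ has a bridge, then $\cB$ is acyclic. If $G$ is the theta graph, then $\cB$ is quasi-isomorphic to $\Z\langle a\rangle$, with $|a|=2$ and zero differential.
\end{thm}

For bridgeless graphs of positive genus, $\cB$ is therefore a resolution of the universal ring carrying a normalized coloring. For example, suppose $f^\infty$ borders every other face. Then every other color has the form $(t_f,1)K$, with $t_{f^0}=0$ and $t_{f^1}=1$. Hence $R$ is obtained from the free ring on the remaining $g$ variables $t_f$ by inverting $t_f-t_{f'}$ for all neighboring faces $f,f'\neq f^\infty$. The tetrahedron gives $\Z[t^{\pm1},(1-t)^{-1}]$.

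The exception in Theorem \ref{thm:derived} is necessary. For the theta graph and a field $k$ we have $\mathrm{DCol}(G;k)\simeq D(k)$, whereas $D(k\langle a\rangle)$ has a compact object with infinite-dimensional graded endomorphism algebra.

It follows that the representations of Theorem \ref{thm:sackel}, taken in all ranks, determine the dg-algebra up to quasi-isomorphism.

\begin{cor}\label{cor:rigid}
Let $\cB$ and $\cB'$ be the dg-algebras of two graphs other than the theta graph. An isomorphism of their coefficient rings extends to a quasi-isomorphism $\cB\to\cB'$ if and only if it identifies the rank $r$ representations of $\cB$ and $\cB'$ over $\Q$ for every $r$. Any two dg-homomorphisms $\cB\to\cB'$ which agree on the coefficient ring are homotopic.
\end{cor}

For these graphs, the last sentence extends the homotopies in \cite[Theorem 1.6]{Sa} from the automorphisms constructed there to all automorphisms fixing the coefficients.

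\subsection{Commutative coefficients}

Vanishing fails once the coefficients are made central, and we can say by exactly how much.

\begin{thm}\label{thm:comm}
Let $G$ be bridgeless, and let $\cO=H_0(\cA)$ be the coordinate ring of the scheme of normalized colorings by $\PP^1$. Then $H_j(\cA)$ is a finitely generated projective $\cO$-module of constant rank $d_j$, where
$$\sum_{j\geq0}d_jt^j=\frac{1}{(1+t)^g\,(1-gt-t^2)}.$$
\end{thm}

\subsection{Outline and sources of the methods}

Sections \ref{sec:prelim} and \ref{sec:dga} are preparatory. In Section \ref{sec:vanishing} we resolve the coefficient ring so that the linearized differential becomes part of the cellular cochain complex of a $3$-ball. Vanishing then follows from the acyclicity of the ball and a gauge fixing. Section \ref{sec:colors} proves Theorem \ref{thm:derived}, Section \ref{sec:ring} completes the proof of Theorem \ref{thm:homology}, and Section \ref{sec:comm} treats $\cA$.

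Our functor from modules to colorings is the construction of \cite[Section 7]{Sa}, applied to arbitrary modules. Its inverse is a case of the abelianization of Gaiotto, Moore and Neitzke \cite{GMN}, developed non-commutatively in \cite{GK,KR}. The ring $R_k$ is Morita equivalent to a universal localization of $\cQ$. Over a field, Proposition \ref{prop:derived} is therefore an instance of the theory of localizations of hereditary rings \cite{BD,KS,Sch}. Section \ref{sec:ring} adapts Schofield's analysis of projective modules over such localizations \cite{Sch} and Cohn's intersection theorem \cite{Co}. Related rings of non-commutative configurations on a line, and their maps to free skew fields, were studied by Berenstein and Retakh \cite{BR}.

\section{Preliminaries on derivations}\label{sec:prelim}

A \textbf{stabilization} of a dg-algebra freely adjoins two generators, one of which is the differential of the other. It is a quasi-isomorphism \cite[Proposition 2.4]{Sa}. The same homotopy works over any ground ring, and with central coefficients.

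Let $k$ be a field. Let $D$ be a dg-algebra over $k$ whose underlying algebra is the free product of the group algebra of a free group, in degree $0$, with a free algebra on generators of non-negative degrees. Given an $H_0(D)$-bimodule $\fm$ over $k$, let $\Der^j(D,\fm)$ be the space of $k$-linear derivations $D\to\fm$ which vanish outside degree $j$. Such a derivation may be prescribed arbitrarily on the generators of degree $j$. The maps $\theta\mapsto\theta\circ\partial$ make $\Der^\bullet(D,\fm)$ a cochain complex. We need the following standard criterion of Hurewicz type.

\begin{lem}\label{lem:hurewicz}
If $\Der^\bullet(D,\fm)$ is exact in all positive degrees for every injective bimodule $\fm$, then $H_j(D)=0$ for all $j>0$.
\end{lem}

\begin{proof}
Put $\bar D=H_0(D)$. The kernel $\Omega$ of the multiplication $D\otimes D\to D$ is free as a graded bimodule, with one basis element $s\otimes1-1\otimes s$ for each generator $s$. Since all degrees are non-negative, the cone of $\Omega\to D\otimes D$ is a semi-free bimodule resolution of $D$. Hence $\bar D\otimes^{\LL}_D\bar D$ is the cone of $\bar\Omega\to\bar D\otimes\bar D$, where $\bar\Omega=\bar D\otimes_D\Omega\otimes_D\bar D$.

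We have $\Der^\bullet(D,\fm)=\Hom(\bar\Omega,\fm)$. For injective $\fm$, the $j$th cohomology of this complex is $\Hom(H_j(\bar\Omega),\fm)$. Every bimodule embeds in an injective one, so $H_j(\bar\Omega)=0$ for $j\geq1$. Thus $H_{j+1}(\bar D\otimes_D^{\LL}\bar D)=0$ for $j\geq1$.

Suppose that $j\geq1$ is minimal with $H_j(D)\neq0$. The kernel $\fa$ of $D\to\bar D$ has no homology below degree $j$, so $H_j(\bar D\otimes^{\LL}_D\fa)=H_j(\fa)=H_j(D)$. The triangle
$$\bar D\otimes^{\LL}_D\fa\to\bar D\to\bar D\otimes_D^{\LL}\bar D$$
identifies this group with $H_{j+1}(\bar D\otimes^{\LL}_D\bar D)=0$, a contradiction.
\end{proof}

\section{The non-commutative Casals--Murphy dg-algebra}\label{sec:dga}

We recall the construction of \cite[Sections 3, 4 and 6.1]{Sa} in matrix form, and record two consequences.

\subsection{Gardens and matrices of words}

Fix a \textbf{garden} on $G$. It consists of:
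\begin{itemize}
\item an orientation of each edge;
\item a center in each face;
\item a \textbf{thread} running from each center to each corner of its face;
\item a base point;
\item for each face $f$, an embedded based loop $\gamma_f$ through the center of $f$, called its \textbf{tine}.
\end{itemize}
The tines meet only at the base point, where they all leave to one side and return from the other.

The edges and threads cut $S^2$ into triangles, each having one side on $G$. Let $\Sigma$ be the dual cell decomposition of $S^2$. Its vertices are the triangles $\nu$, and $\nu_0$ denotes the one containing the base point. It has a $1$-cell $e^*$ for each edge $e$ and a $1$-cell $\tau^*$ for each thread $\tau$. Its $2$-cells are a \textbf{hexagon} around each vertex $v$ of $G$ and a \textbf{polygon} around the center of each face $f$; we denote these cells by $v$ and $f$. Two features of $\Sigma$ will be important.
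\begin{itemize}
\item[($\Sigma$1)] The boundaries of the polygons are disjoint circles. Together they consist of all vertices of $\Sigma$ and all cells $\tau^*$.
\item[($\Sigma$2)] The cells $e^*$ form a perfect matching of the vertices of $\Sigma$.
\end{itemize}

Introduce invertible generators $A_e,B_e$ for each edge, and set
$$\sE=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad u(h)=I+h\sE,\qquad J_e=\begin{pmatrix}0&A_e^{-1}\\-B_e&0\end{pmatrix}.$$
Rows and columns are indexed by $0$ and $1$. We will often use the identity
\begin{equation}\label{eq:absorb}
u(h)\,(c\,\sE)\,u(h')=c\,\sE .
\end{equation}
A path crosses an edge or thread \textbf{positively} if the direction of that arc, followed by the direction of the path, is a positive frame. We assign $J_e$ to a positive crossing of $e$, and $J_e^{-1}$ to a negative crossing.

Suppose that a counterclockwise loop around a vertex $v$ meets $\tau_1,e_1,\tau_2,e_2,\tau_3,e_3$ in this order. Write $J_i=\left(\begin{smallmatrix}0&a_i\\b_i&0\end{smallmatrix}\right)$ for the matrix assigned to its crossing of $e_i$, and put
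$$w_v=-a_1b_2a_3b_1a_2b_3,\qquad H(\tau_i)=a_ib_{i+1}a_{i+2},$$
with indices modulo $3$. Exactly one of $a_i,b_i$ carries a minus sign, so $w_v$ is an unsigned word in the generators. Define
$$\Pi=\langle A_e,B_e\mid w_v\rangle.$$
We assign $u(\pm H(\tau))$ to a positive or negative crossing of a thread $\tau$, and $f\sE$ to a passage through the center of $f$. The \textbf{matrix of words} $W(\gamma)$ of a generic path $\gamma$ is the product of these matrices, in order from left to right. It is unchanged by homotopies of $\gamma$ away from the centers \cite[Lemma 4.8]{Sa}.

\subsection{The differential}

The \textbf{enlarged dg-algebra} is $\wt\cB=\Z[\Pi]*\Z\langle F,x,y,z,w\rangle$, with
$$\partial f=\sum_{\tau\subset f}H(\tau),\qquad \partial X=\sum_{f\in F}W(\gamma_f),\qquad\text{where } X=\begin{pmatrix}z&w\\y&x\end{pmatrix}.$$

For each $2$-cell $c$ of $\Sigma$, let $\ell_c$ be its counterclockwise boundary, based at a corner $\nu_c$. For a hexagon we take the corner just before $\tau_1$. For the polygons, the corners are chosen in the next proof.

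\begin{lem}\label{lem:lasso}
There are a numbering $f_1,\dots,f_n$ of the faces, $2$-cells $c_1,\dots,c_m$, signs $\epsilon_j$, and edge paths $p_j$ in $\Sigma$ from $\nu_0$ to $\nu_{c_j}$, such that the loops $\omega_j=p_j\ell_{c_j}^{\epsilon_j}p_j^{-1}$ have the following properties.
\begin{enumerate}
\item For $j\leq n$ we have $c_j=f_j$ and $\epsilon_j=1$. For $j>n$ the cell $c_j$ is a hexagon.
\item The product $\omega_1\cdots\omega_m$ is null-homotopic in the $1$-skeleton of $\Sigma$, and $\sum_j\epsilon_jc_j$ is the sum of all $2$-cells.
\item $\partial X=\sum_{j=1}^nW(\omega_1\cdots\omega_{j-1})\,W(p_j)\,(f_j\sE)\,W(p_j)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the tines from left to right. As in the proof of \cite[Proposition 4.11]{Sa}, choose based loops $\eta_0,\dots,\eta_n$ so that $\gamma_{f_j}$ lies between $\eta_{j-1}$ and $\eta_j$. In the complement of the centers, $\eta_0$ and $\eta_n$ are contractible. Moreover, $\eta_{j-1}$ and $\eta_j$ are homotopic to the results of pushing $\gamma_{f_j}$ off its center to the left and to the right.

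Let $p_j$ be the reverse of the part of $\gamma_{f_j}$ after the center, regarded as an edge path, and let $\nu_{f_j}$ be its endpoint. Then $\eta_j\simeq\eta_{j-1}\omega_j$. The detour around the center crosses only threads, so \eqref{eq:absorb} gives
$$W(\gamma_{f_j})=W(\eta_{j-1})W(p_j)(f_j\sE)W(p_j)^{-1}.$$
This proves (3).

The loop $\omega_1\cdots\omega_n\simeq\eta_n$ is contractible in the union of the $1$-skeleton and the hexagons. In the fundamental group of the $1$-skeleton, its inverse is therefore a product $\omega_{n+1}\cdots\omega_m$ of conjugates of hexagon boundaries and their inverses. The chain $\sum\epsilon_jc_j$ is then a cellular $2$-cycle of $S^2$. It has coefficient $1$ on each polygon, so it is the fundamental cycle.
\end{proof}

\subsection{The tree}

Choose a tree $T\subset G$ containing every vertex except one, $v_T$. Let $\Pi_T$ be the quotient of $\Pi$ in which $A_e=B_e=1$ for $e\notin T$. Then $\Pi_T\cong\pi_1(\Lambda)$, and $\cB$ is by definition the corresponding quotient of $\wt\cB$.

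The triangulation dual to $G$ lifts to a cell decomposition of $\Lambda$. It has two vertices $(f,0),(f,1)$ over each face, two $1$-cells $A_e,B_e$ for each edge, and one $2$-cell with boundary word $w_v$ for each $v$. Identifying all of its vertices gives the presentation complex of $\Pi$. This complex is thus homotopy equivalent to a wedge of $\Lambda$ with circles. In particular, it is aspherical if $g\geq1$.

Let $Z\subset\Lambda$ be the subcomplex made of all vertices, the $1$-cells $A_e,B_e$ with $e\notin T$, and the $2$-cell over $v_T$. It is a deformation retract of the preimage of $S^2\setminus T$. That preimage is a double cover of a disk branched at one point, so $Z$ is contractible.

\begin{lem}\label{lem:retract}
The projection $\wt\cB\to\cB$ has a section which is a dg-homomorphism.
\end{lem}

\begin{proof}
Regard the generator $f$ as an arrow from $(f,0)$ to $(f,1)$. Regard $X_{ij}$ as an arrow from $(f_*,i)$ to $(f_*,j)$, where $f_*$ contains the base point. If $\gamma$ runs from a face $f$ to a face $f'$, then every monomial of $W(\gamma)_{ij}$ is a composable word from $(f,i)$ to $(f',j)$. Hence the differential of each generator is a combination of composable words with the same endpoints as that generator.

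For each vertex $q$ of $\Lambda$, let $\zeta_q\in\Pi$ be the word of a path in $Z$ from a fixed vertex to $q$. Send each generator $s$ running from $q$ to $q'$, including $A_e$ and $B_e$, to $\zeta_qs\zeta_{q'}^{-1}$. This takes each $w_v$ to a conjugate of itself. By the previous paragraph, it defines a dg-endomorphism of $\wt\cB$. Since $Z$ is simply connected, it sends $A_e$ and $B_e$ to $1$ for $e\notin T$, so it factors through $\cB$. Each $\zeta_q$ is trivial in $\Pi_T$, so the resulting map $\cB\to\wt\cB$ is a section.
\end{proof}

\section{Vanishing of the higher homology}\label{sec:vanishing}

\subsection{Resolving the coefficient ring}

Introduce a free variable $h_\tau$ of degree $0$ for each thread. For an edge path $\gamma$ in $\Sigma$, define $\wh W(\gamma)$ in the same way as $W(\gamma)$, but with $h_\tau$ in place of $H(\tau)$ and without imposing the relations $w_v=1$. For each vertex $v$, introduce a $2\times2$ matrix $Y_v$ of free generators of degree $1$. Set
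$$\cD=k\langle A_e^{\pm1},B_e^{\pm1},h_\tau,Y_v\rangle,\qquad\partial Y_v=\wh W(\ell_v)-I.$$

\begin{lem}\label{lem:coef}
For every commutative ring $k$, the assignment $h_\tau\mapsto H(\tau)$ induces an isomorphism $H_0(\cD)\cong k[\Pi]$. If $k$ is a field and $g\geq1$, then $\cD\to k[\Pi]$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Fix $v$ and write $h_i=h_{\tau_i}$. The loop $\ell_v$ crosses the threads negatively, so
$$\wh W(\ell_v)=u(-h_1)J_1u(-h_2)J_2u(-h_3)J_3.$$
We may replace the generators $Y_v$ by the entries of $Y_v'=u(h_1)Y_vJ_3^{-1}u(h_3)$. Then
\begin{align*}
\partial Y'_v&=J_1u(-h_2)J_2-u(h_1)J_3^{-1}u(h_3)\\
&=\begin{pmatrix}a_1b_2-h_1a_3^{-1}&-b_3^{-1}-h_1a_3^{-1}h_3\\ -b_1h_2b_2-a_3^{-1}&b_1a_2-a_3^{-1}h_3\end{pmatrix}.
\end{align*}
The three entries other than the upper right one may be taken as free generators in place of $h_1,h_2,h_3$. Modulo the ideal they generate, we have
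$$h_1=a_1b_2a_3,\qquad h_2=-(b_2a_3b_1)^{-1},\qquad h_3=a_3b_1a_2,$$
and the upper right entry equals $(w_v-1)b_3^{-1}$. Subtract from $(Y'_v)_{01}$ a suitable two-sided combination of the other entries of $Y_v'$, and multiply on the right by $b_3$. This gives a generator $t_v$ with $\partial t_v=w_v-1$.

Each thread ends at only one vertex, so these changes can be made at all vertices independently. They exhibit $\cD$ as an iterated stabilization of
$$\cD'=k\langle A_e^{\pm1},B_e^{\pm1},t_v\rangle,\qquad\partial t_v=w_v-1.$$
The relation $w_v=1$ gives $-(b_2a_3b_1)^{-1}=a_2b_3a_1=H(\tau_2)$. This proves the first claim.

For the second, let $\fm$ be a $k[\Pi]$-bimodule, on which $\Pi$ acts by conjugation. Sending a derivation $\theta$ to the crossed homomorphism $\lambda\mapsto\theta(\lambda)\lambda^{-1}$ on the free group identifies $\Der^0(\cD',\fm)\to\Der^1(\cD',\fm)$ with the cellular coboundary $C^1\to C^2$ of the presentation complex, with coefficients in $\fm$. By asphericity, its cokernel is $H^2(\Pi;\fm)$. This group is $\Ext^2(k[\Pi],\fm)$, computed in bimodules, so it vanishes when $\fm$ is injective. Now apply Lemma \ref{lem:hurewicz}.
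\end{proof}

\subsection{A cellular model}

In this subsection $k$ is a field and $g\geq1$. Let
$$\cC=\cD*k\langle F,x,y,z,w\rangle,\qquad\partial f=\sum_{\tau\subset f}h_\tau.$$
If we put $Y_f=f\sE$, then $\partial Y_c=\wh W(\ell_c)-I$ for every $2$-cell $c$ of $\Sigma$. In the notation of Lemma \ref{lem:lasso}, set
$$\Theta_j=\begin{cases}\wh W(p_j)\,Y_{c_j}\,\wh W(p_j)^{-1},&\epsilon_j=1,\\-\wh W(p_j)\,Y_{c_j}\,\wh W(\ell_{c_j})^{-1}\,\wh W(p_j)^{-1},&\epsilon_j=-1.\end{cases}$$
In both cases $\partial\Theta_j=\wh W(\omega_j)-I$. Complete the differential on $\cC$ by
\begin{equation}\label{eq:dX}
\partial X=\sum_{j=1}^m\wh W(\omega_1\cdots\omega_{j-1})\,\Theta_j.
\end{equation}
The sum for $\partial^2X$ telescopes to $\wh W(\omega_1\cdots\omega_m)-I$, which is zero by Lemma \ref{lem:lasso}(2).

\begin{lem}\label{lem:model}
The map $\cC\to\wt\cB_k$ given by $h_\tau\mapsto H(\tau)$ and $Y_v\mapsto0$ is a quasi-isomorphism.
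\end{lem}

\begin{proof}
It is a dg-homomorphism by Lemmas \ref{lem:coef} and \ref{lem:lasso}(3). Filter both algebras by giving the faces weight $1$, the entries of $X$ weight $2$, and everything else weight $0$. These filtrations are exhaustive and bounded below. On associated graded complexes, the map is a direct sum of shifted tensor powers of $\cD\to k[\Pi]$. The claim follows from Lemma \ref{lem:coef} and the K\"unneth formula.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:exact}
For every $H_0(\cC)$-bimodule $\fm$, the sequence
$$\Der^0(\cC,\fm)\to\Der^1(\cC,\fm)\to\Der^2(\cC,\fm)\to0$$
is exact.
\end{prop}

\begin{proof}
In $H_0(\cC)$ we have $\wh W(\ell_c)=I$ for every $2$-cell $c$. Since $S^2$ is simply connected, all edge paths from $\nu_0$ to $\nu$ give the same matrix $M_\nu\in\mathrm{GL}_2(H_0(\cC))$. A path from $\nu$ to $\nu'$ then gives $M_\nu^{-1}M_{\nu'}$.

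Let $\fg=\Mat_2(\fm)$. For a triangle $\nu$ which lies in the face $f$ and has the edge $e$ as a side, put
$$\fn_f=M_\nu\begin{pmatrix}0&\fm\\0&0\end{pmatrix}M_\nu^{-1},\qquad\ft_e=M_\nu\begin{pmatrix}\fm&0\\0&\fm\end{pmatrix}M_\nu^{-1}.$$
By \eqref{eq:absorb}, the subspace $\fn_f$ depends only on $f$. Conjugation by $J_e$ preserves the diagonal matrices and exchanges the two off-diagonal positions. Hence $\ft_e$ depends only on $e$, and if $f,f'$ are the faces on the two sides of $e$, then
\begin{equation}\label{eq:triangular}
\fg=\fn_f\oplus\ft_e\oplus\fn_{f'}.
\end{equation}

\noindent\emph{Step 1: Derivations as cochains.} We use cellular cochains on $\Sigma$ with constant coefficients $\fg$. Call a $1$-cochain $\alpha$ \emph{adapted} if $\alpha(e^*)\in\ft_e$ for all $e$ and $\alpha(\tau^*)\in\fn_f$ for all $\tau\subset f$. Call a $2$-cochain $\beta$ \emph{adapted} if $\beta(f)\in\fn_f$ for every polygon $f$.

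Given $\theta\in\Der^0$ and an edge path $\gamma$ from $\nu$ to $\nu'$, set
$$\alpha_\theta(\gamma)=M_\nu\,\theta(\wh W(\gamma))\,M_{\nu'}^{-1}.$$
By the Leibniz rule this is additive under concatenation, so $\alpha_\theta$ is a $1$-cochain. As $\theta$ varies, $\theta(J_e)$ ranges over all anti-diagonal matrices and $\theta(u(h_\tau))$ ranges over $\fm\sE$, independently for different $e$ and $\tau$. So $\theta\mapsto\alpha_\theta$ is a bijection onto the adapted $1$-cochains.

Given $\theta\in\Der^1$, set
$$\beta_\theta(c)=M_{\nu_c}\,\theta(Y_c)\,M_{\nu_c}^{-1}.$$
Then $\theta\mapsto\beta_\theta$ is a bijection onto the adapted $2$-cochains. The formula $\partial Y_c=\wh W(\ell_c)-I$ identifies $\Der^0\to\Der^1$ with the coboundary $\delta$.

Finally, identify $\Der^2$ with $\fg$ by $\theta\mapsto\theta(X)$. For $\theta\in\Der^1$, formula \eqref{eq:dX} and Lemma \ref{lem:lasso}(2) give
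$$\theta(\partial X)=\sum_j\theta(\Theta_j)=\sum_j\epsilon_j\beta_\theta(c_j)=\sum_c\beta_\theta(c).$$
Thus $\Der^1\to\Der^2$ is evaluation on the fundamental cycle. It is surjective, because the value of an adapted cochain on a hexagon is unconstrained.

\noindent\emph{Step 2: Gauge fixing.} Let $\beta$ be an adapted $2$-cochain with $\sum_c\beta(c)=0$. Evaluation on the fundamental cycle is an isomorphism $H^2(S^2;\fg)\cong\fg$, so $\beta=\delta\alpha$ for some $1$-cochain $\alpha$. We must make $\alpha$ adapted by subtracting coboundaries.

For each face $f$ we have $\alpha(\ell_f)=\beta(f)\in\fn_f$. Hence the restriction of $\alpha$ to the circle $\ell_f$ is a coboundary modulo $\fn_f$. By ($\Sigma$1) these circles are disjoint. After subtracting a coboundary, we may therefore assume that $\alpha(\tau^*)\in\fn_f$ for all faces $f$ and all $\tau\subset f$.

Now suppose that $e^*$ runs from $\nu\subset f$ to $\nu'\subset f'$. By \eqref{eq:triangular}, there are $\xi(\nu)\in\fn_f$ and $\xi(\nu')\in\fn_{f'}$ such that
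$$\alpha(e^*)-\xi(\nu')+\xi(\nu)\in\ft_e.$$
By ($\Sigma$2), these choices define a $0$-cochain $\xi$. For a thread $\tau\subset f$, both endpoints of $\tau^*$ lie in $f$, so $\delta\xi(\tau^*)\in\fn_f$. Therefore $\alpha-\delta\xi$ is adapted, and its coboundary is $\beta$.
\end{proof}

\subsection{Arbitrary ground rings}

\begin{prop}\label{prop:vanishing}
If $g\geq1$, then $R$ is torsion-free, and $\cB_k\to R_k$ is a quasi-isomorphism for every commutative ring $k$.
\end{prop}

\begin{proof}
First let $k$ be a field. The algebra $\cC$ has no generators above degree $2$, so its higher homology vanishes by Proposition \ref{prop:exact} and Lemma \ref{lem:hurewicz}. The same holds for $\wt\cB_k$ by Lemma \ref{lem:model}, and for $\cB_k$ by Lemma \ref{lem:retract}.

Now $\cB$ is a complex of free abelian groups. The universal coefficient theorem for the fields $\F_p$ shows that every $H_j(\cB)$, including $H_0(\cB)=R$, is torsion-free. The case $k=\Q$ then gives $H_j(\cB)=0$ for $j>0$. So $\cB$ is a free resolution of the flat $\Z$-module $R$, and it remains a resolution after any base change.
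\end{proof}

\section{Modules and face colorings}\label{sec:colors}

\subsection{The underived equivalence}

Let $G$ and $k$ be arbitrary. Over $R$ we have $W(\ell_c)=I$ for every $2$-cell $c$, so there are matrices $M_\nu\in\mathrm{GL}_2(R)$ as before. For a left $R_k$-module $N$, define a $\cQ$-module $\Phi(N)$ by $V=N^2$ and $L_f=N$. The map $L_f\to V$ is the first column of $M_\nu$, which is the same for all triangles $\nu\subset f$. If $f'$ lies across the edge of $\nu$, then the image of $L_{f'}$ is $M_\nu(0\oplus N)$, because $J_e$ is anti-diagonal. Hence $\Phi(N)$ is a coloring.

\begin{prop}\label{prop:abelian}
The exact functor $\Phi$ is an equivalence from left $R_k$-modules to colorings.
\end{prop}

\begin{proof}
Faithfulness is clear. Let $\varphi\colon N^2\to(N')^2$ be a morphism of colorings. It preserves the colors on both sides of each edge, so every $M_\nu^{-1}\varphi M_\nu$ is diagonal. Conjugating a diagonal matrix by $u(h)$ does not change its diagonal entries. These entries therefore depend only on the face containing $\nu$, and they give a map $\varphi_q\colon N\to N'$ for each vertex $q$ of $\Lambda$.

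Crossing an edge of $G$ shows that $\varphi_q\lambda=\lambda\varphi_{q'}$ for each $1$-cell $\lambda$ of $\Lambda$ from $q$ to $q'$. The $1$-cells of the connected complex $Z$ act as the identity, so all the $\varphi_q$ equal a single map $\psi$. It commutes with every $A_e$ and $B_e$, so it is $R_k$-linear, and $\varphi=\Phi(\psi)$. Thus $\Phi$ is full.

Now take any coloring, and regard the $L_f$ as submodules of $V$. Attach $L_f$ to the vertex $(f,0)$ of $\Lambda$, and $V/L_f$ to $(f,1)$. For a triangle $\nu\subset f$ with $f'$ across its edge, let
$$m_\nu\colon L_f\oplus V/L_f\xrightarrow{\ \sim\ }V$$
be the inclusion on the first summand and the inverse of $L_{f'}\to V/L_f$ on the second. For a positive crossing from $\nu$ to $\nu'$, the map $m_\nu^{-1}m_{\nu'}$ is upper unitriangular at a thread and anti-diagonal at an edge. Writing it as $u(h_\tau)$ or $J_e$ defines maps $h_\tau$ and isomorphisms $A_e,B_e$ between the attached modules.

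Since $\Lambda$ is connected, we may identify all the attached modules with a single module $N$. By construction, the product of the matrices $m_\nu^{-1}m_{\nu'}$ around any $2$-cell of $\Sigma$ is the identity. For the hexagons, Lemma \ref{lem:coef} turns this into the relations $w_v=1$ and $h_\tau=H(\tau)$. For the polygons, it then says that $\partial f$ acts by zero.

In particular, the $A_e$ and $B_e$ define a local system on $\Lambda$. Since $Z$ is contractible, we can choose the identifications so that the $1$-cells of $Z$ act as the identity. Then $N$ is an $R_k$-module and $m_\nu=m_{\nu_0}M_\nu$ for all $\nu$. Hence $m_{\nu_0}$ is an isomorphism from $\Phi(N)$ to the given coloring.
\end{proof}

\begin{cor}\label{cor:degenerate}
If $G$ has a bridge, then $R=0$ and every $\cB_k$ is acyclic. If $G$ is bridgeless, then $R$ has a nonzero finite-dimensional representation over every field. For the theta graph, $R=\Z$ and $\cB$ is isomorphic to an iterated stabilization of $\Z\langle a\rangle$, where $|a|=2$.
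\end{cor}

\begin{proof}
At a bridge, the injectivity of $L_f\oplus L_f\to V$ forces $L_f=0$, and then $V=0$. So every coloring vanishes and $R=0$. This means that $1$ is a boundary, so every cycle is a boundary. If $G$ is bridgeless, color its faces by distinct lines in a plane over a sufficiently large finite extension of the given field.

For the theta graph, $\Pi_T$ is trivial. So $R$ is a quotient of $\Z$ with a nonzero representation over $\Q$. It follows that $R=\Z$ and $\partial f_j=0$. Lemma \ref{lem:lasso} now gives
\begin{equation}\label{eq:linear}
\partial X=\sum_j\bigl(W(p_j)\,\sE\,W(p_j)^{-1}\bigr)f_j.
\end{equation}
Over any field, three nonzero nilpotent $2\times2$ matrices with distinct images are linearly independent, as one sees by moving their images to the lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$. This applies to the coefficients in \eqref{eq:linear} modulo every prime, since their images are the three colors. So $\partial$ maps the $\Z$-span of $x,y,z,w$ onto that of $f_1,f_2,f_3$. A linear change of generators finishes the proof.
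\end{proof}

Together with Proposition \ref{prop:vanishing}, this shows that $R$ is flat over $\Z$ for every $G$.

\subsection{The derived equivalence}

Let $\cU=\Phi(R_k)$ be the \textbf{universal coloring}. It is a $(\cQ,R_k)$-bimodule, free of finite rank over $R_k$, and $\Phi=\cU\otimes_{R_k}-$. Hence $\Phi$, as a functor to all $\cQ$-modules, has the left adjoint
$$\Psi=\cU^\vee\otimes_{\cQ}-,$$
where $\cU^\vee$ is the $R_k$-dual of $\cU$.

Let $Q_0$ be the projective $\cQ$-module with $V=k$ and all $L_f=0$. Let $Q_f$ be the projective module with $L_f=V=k$ and all other arms zero. They corepresent $V$ and $L_f$, so $\Psi(Q_0)=R_k^2$ and $\Psi(Q_f)=R_k$. Every $\cQ$-module $C=(V,L_f)$ has the functorial resolution
\begin{equation}\label{eq:standard}
0\to\bigoplus_fQ_0\otimes_kL_f\to(Q_0\otimes_kV)\oplus\bigoplus_fQ_f\otimes_kL_f\to C\to0.
\end{equation}

\begin{prop}\label{prop:derived}
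The functor $\Phi$ induces an equivalence $D(R_k)\to\mathrm{DCol}(G;k)$. If $k$ is a field, then $R_k$ is left and right hereditary.
\end{prop}

\begin{proof}
Since $R_k$ is flat over $k$, the first two terms of \eqref{eq:standard} are acyclic for $\Psi$, and their images under $\Psi$ are exact functors of $C$. So the derived functor $\LL\Psi$ is the cone of a map between two exact functors. In particular $\LL_j\Psi=0$ for $j\geq2$, and for every complex $C$, bounded or not, there are exact sequences
\begin{equation}\label{eq:ses}
0\to\Psi(H_jC)\to H_j(\LL\Psi\,C)\to\LL_1\Psi(H_{j-1}C)\to0.
\end{equation}

By Proposition \ref{prop:abelian} we have $\Psi\Phi=\mathrm{id}$. Thus $\Psi(\cU)=R_k$ is projective, and $\LL\Psi(\cU)$ splits as $R_k\oplus\LL_1\Psi(\cU)[1]$. For every $R_k$-module $N$, adjunction gives
$$\Hom(\LL_1\Psi(\cU),N)=\Ext^1_{\cQ}(\cU,\Phi N).$$
By the five lemma, an extension of colorings is a coloring. So every extension on the right comes from an extension of $R_k$ by $N$, and splits. Hence $\LL_1\Psi(\cU)=0$.

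The counit $\LL\Psi\circ\Phi\to\mathrm{id}$ is therefore an isomorphism on $R_k$. Both functors preserve triangles and direct sums, so it is an isomorphism on all of $D(R_k)$. Thus $\Phi$ is fully faithful on $D(R_k)$, and $\LL_1\Psi$ vanishes on colorings.

A complex is a derived coloring precisely when its homology modules are colorings, so $\Phi$ takes values in $\mathrm{DCol}(G;k)$. Given a derived coloring $C$, let $C'$ be the cone of the unit $C\to\Phi\,\LL\Psi\,C$. It is a derived coloring with $\LL\Psi\,C'=0$. By \eqref{eq:ses}, we get $H_jC'\cong\Phi\Psi(H_jC')=0$ for all $j$. So $C$ lies in the essential image of $\Phi$.

Finally, applying $\Psi$ to \eqref{eq:standard} for $C=\cU$ gives a resolution of $R_k$ of length one by free bimodules. It splits as a sequence of one-sided modules. If $k$ is a field, tensoring it with any left or right module gives a free resolution of that module of length one.
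\end{proof}

\subsection{Proof of Theorem \ref{thm:derived}}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
If $G$ is not the theta graph, then $\cB_k\to R_k$ is a quasi-isomorphism, by Proposition \ref{prop:vanishing} and Corollary \ref{cor:degenerate}. By Proposition \ref{prop:derived}, the functor $\cU\otimes^{\LL}_{\cB_k}-$ is then the required equivalence.

Now let $G$ be bridgeless. A dg-homomorphism $\cB\to K$ is a ring homomorphism $R\to K$. Equivalently, it is an isomorphism class of $(R,K)$-bimodules $N$ equipped with a $K$-linear isomorphism $N\cong K$. An equivalence of additive categories transports right $K$-actions. By Proposition \ref{prop:abelian}, these data therefore correspond to isomorphism classes of colorings by right $K$-modules, equipped with an isomorphism $L_{f^\infty}\cong K$.

In such a coloring, $V=L_{f^\infty}\oplus L_{f^0}$, and $L_{f^1}$ is the graph of an isomorphism between the two summands. So the given isomorphism extends uniquely to an identification $V\cong K^2$ which puts these three colors in normal position. All the modules $L_f$ and $V/L_f$ are isomorphic to one another, so the result is a normalized $K$-coloring. This proves the bijection.

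The bijection is given by pushing forward the normalization of $\cU$ along $R\to K$, so it is natural. Changing the isomorphism $N\cong K$ by a unit $c$ conjugates the homomorphism by $c$ and moves the coloring by $\mathrm{diag}(c,c)$. The statement about schemes follows by taking $K=\Mat_r(k)$ for all commutative rings $k$, since transversality is an open condition on the remaining $g$ colors.
\end{proof}

\begin{rmk}
Let $N$ and $N'$ be representations of ranks $r$ and $r'$ over a field, for a graph other than the theta graph. By \eqref{eq:standard}, the groups $\Ext^*_{\cB_k}(N,N')$ are the cohomology of the two-term complex
$$\Hom(V,V')\to\bigoplus_f\Hom(L_f,V'/L'_f).$$
They vanish above degree $1$, and $\dim\Hom-\dim\Ext^1=(1-g)rr'$.
\end{rmk}

\section{The homology ring}\label{sec:ring}

In the first two subsections, $G$ is bridgeless and $k$ is a field.

\subsection{Free ideals}

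For each unordered pair of neighboring faces $f,f'$, let $S_{ff'}$ be the $\cQ$-module with $L_f=L_{f'}=V=k$, identity structure maps, and all other arms zero. We call these the \textbf{edge modules}. There is a projective resolution
$$0\to Q_0\to Q_f\oplus Q_{f'}\to S_{ff'}\to0.$$
It shows that $C$ is a coloring if and only if $\Hom(S,C)=\Ext^1(S,C)=0$ for every edge module $S$. By adjunction, $\Psi$ turns the first map of the resolution into an isomorphism, so $\LL\Psi(S)=0$.

Each edge module has endomorphism ring $k$, and there are no nonzero maps between distinct edge modules. The nonzero proper submodules of $S_{ff'}$ are $Q_0$, $Q_f$ and $Q_{f'}$, which are all projective.

For a finite-dimensional $\cQ$-module $C$, put
$$\rho(C)=2\dim V-\sum_f\dim L_f.$$
This is additive in exact sequences, positive on nonzero projectives, and zero on edge modules.

\begin{defn}
A finite-dimensional $\cQ$-module $C$ is \textbf{admissible} if $\Hom(S,C)=0$ for every edge module $S$, and $C$ has a filtration whose subquotients are projective modules or edge modules.
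\end{defn}

\begin{lem}\label{lem:admissible}
Let $C$ be admissible.
\begin{enumerate}
\item Every submodule of $C$ is admissible.
\item The module $\Psi(C)$ is free, and $\rho(C)>0$ unless $C=0$.
\item The unit $C\to\Phi\Psi(C)$ is injective. Its target is the union of a chain $C=C_0\subset C_1\subset\cdots$ of admissible modules with $\rho(C_i)=\rho(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), intersect the filtration with the submodule. Proper submodules of edge modules are projective, and so are submodules of projectives, because $\cQ$ is hereditary.

For (2), the functor $\LL\Psi$ sends each subquotient to a free module in degree zero, possibly the zero module. So $\Psi(C)$ is an iterated extension of free modules, and hence free. Every subquotient has $\rho\geq0$. The first nonzero one is a submodule of $C$, so it is not an edge module, and it has $\rho>0$.

For (3), form inductively the universal extensions
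$$0\to C_i\to C_{i+1}\to\bigoplus_SS\otimes_k\Ext^1(S,C_i)\to0,$$
where $S$ runs over the edge modules. For each $S$, the connecting map into $\Ext^1(S,C_i)$ is an isomorphism, by our description of the maps between edge modules. Hence $\Hom(S,C_{i+1})=0$, and $\Ext^1(S,C_i)\to\Ext^1(S,C_{i+1})$ is zero. So each $C_i$ is admissible, with $\rho(C_i)=\rho(C)$.

The functors $\Hom(S,-)$ and $\Ext^1(S,-)$ commute with directed unions, so $C_\infty=\bigcup C_i$ is a coloring. Since $\LL\Psi$ kills edge modules, $\Psi(C)\to\Psi(C_\infty)$ is an isomorphism. Therefore $\Phi\Psi(C)\cong\Phi\Psi(C_\infty)\cong C_\infty$, compatibly with the maps from $C$.
\end{proof}

\begin{prop}\label{prop:fir}
The ring $R_k$ is a free ideal ring.
\end{prop}

\begin{proof}
The module $Q_f$ is admissible, and $\Phi\Psi(Q_f)=\Phi(R_k)$. By Lemma \ref{lem:admissible}, every finite-dimensional $\cQ$-submodule of $\Phi(R_k)$ is admissible.

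Let $\fa\subset R_k$ be a finitely generated left ideal. Consider the finite-dimensional submodules $C\subset\Phi(\fa)$ for which the adjoint map $\Psi(C)\to\fa$ is surjective. One such submodule is generated by a finite generating set of $\fa$, placed in one arm $L_f=\fa$. Since $\rho\geq0$ on all of them, we can choose $C$ with $\rho(C)$ minimal.

Suppose that the kernel $N$ of $\Psi(C)\to\fa$ is nonzero. Then $C'=\Phi(N)\cap C_i$ is nonzero for some member $C_i$ of the chain in Lemma \ref{lem:admissible}(3). It is admissible, so $\rho(C')>0$. The image $C''\cong C_i/C'$ of $C_i$ in $\Phi(\fa)$ contains $C$, so $\Psi(C'')\to\fa$ is surjective. But $\rho(C'')=\rho(C)-\rho(C')<\rho(C)$, a contradiction. Hence $\fa\cong\Psi(C)$ is free.

Ranks of free modules are unique, because $R_k$ has a nonzero finite-dimensional representation. We now quote two standard facts. If all finitely generated left ideals of a ring are free of unique rank, then the same is true of the finitely generated right ideals \cite[Section 2.3]{Co}. If all finitely generated left ideals are projective, then every projective left module is a direct sum of modules isomorphic to such ideals, and likewise on the right \cite{Al}. So all projective $R_k$-modules are free. By Proposition \ref{prop:derived}, every one-sided ideal is projective.
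\end{proof}

\subsection{Detection by representations}

\begin{prop}\label{prop:detect}
Every nonzero element of $R_k$ acts nontrivially on some finite-dimensional module.
\end{prop}

\begin{proof}
Let $\fa$ be the kernel of a nonzero finite-dimensional representation, which exists by Corollary \ref{cor:degenerate}. It is a proper two-sided ideal of finite codimension in a finitely generated algebra, so it is finitely generated as a left ideal. By Proposition \ref{prop:fir}, it has a finite basis: $\fa=\bigoplus_iR_ks_i$. Then $\fa^{j+1}=\bigoplus_i\fa^js_i$. By induction, each $R_k/\fa^j$ is finite-dimensional.

The same formula shows that $\fb=\bigcap_j\fa^j$ satisfies $\fb=\bigoplus_i\fb s_i$, so $\fb=\fb\fa$. But $\fb$ is free as a right module, and $\fb/\fb\fa$ is free of the same rank over the nonzero ring $R_k/\fa$. Hence $\fb=0$. So every nonzero element acts nontrivially on some $R_k/\fa^j$.
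\end{proof}

\subsection{Proof of Theorem \ref{thm:homology} and Corollary \ref{cor:rigid}}

We use the description of the free skew field over $\Q$ which goes back to Amitsur \cite{Am}; see \cite{KV}. Its elements are represented by non-commutative rational expressions which are defined at some tuple of rational square matrices. Two expressions represent the same element precisely when they agree at every such tuple, of any size, at which both are defined.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Propositions \ref{prop:vanishing}, \ref{prop:fir} and \ref{prop:detect} and Corollary \ref{cor:degenerate} give everything except rationality.

Let $\mathfrak F$ be the free skew field over $\Q$ on variables $t_f$, indexed by the $g$ faces other than $f^\infty,f^0,f^1$. Put $t_{f^0}=0$ and $t_{f^1}=1$. The generic normalized coloring sends each $f\neq f^\infty$ to $(t_f,1)\mathfrak F$. By Theorem \ref{thm:derived}, it defines a homomorphism $\varepsilon\colon R\to\mathfrak F$. By naturality, $\varepsilon$ factors through the ring obtained from $\Z\langle t_f\rangle$ by inverting all differences $t_f-t_{f'}$ with $f\neq f'$. So each $\varepsilon(a)$ is given by a rational expression which is defined at every matrix tuple with invertible differences. Its value there is the image of $a$ under the corresponding representation.

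Let $a\in R$ be nonzero. Since $R$ is torsion-free, Proposition \ref{prop:detect} provides a representation over $\Q$, say of rank $r$, which does not kill $a$. Thus $a$ defines a nonzero matrix-valued regular function on the variety of rank $r$ representations. This variety is open in the irreducible variety $\Gr(r,2r)^g$, and the rational matrix tuples with invertible differences are Zariski dense in it. So the function is nonzero at one of them, and $\varepsilon(a)\neq0$.

Finally, write the color of $f\neq f^\infty$ in the normalized universal coloring as $(a,b)R$. Then $t_f=\varepsilon(a)\varepsilon(b)^{-1}$, so $\varepsilon(R)$ generates $\mathfrak F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
A quasi-isomorphism is an isomorphism on $H_0$, so the condition on representations is necessary. Conversely, suppose that an isomorphism $\varphi$ of coefficient rings satisfies it. By detection and torsion-freeness, the ideal of boundaries in degree $0$ is the intersection of the kernels of all representations over $\Q$. (For a graph with a bridge, both are the whole coefficient ring.) So $\varphi$ identifies the two ideals of boundaries.

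We may therefore choose $\varphi(f)$ to be a primitive of $\varphi(\partial f)$. The entries of $\varphi(\partial X)$ are then cycles of degree $1$, and so they have primitives, which we take as the entries of $\varphi(X)$. The resulting dg-homomorphism is an isomorphism on $H_0$, and all other homology vanishes.

Now suppose that $\varphi$ and $\psi$ agree on the coefficient ring. By \cite[Lemmas 2.2 and 2.3]{Sa}, a $(\varphi,\psi)$-derivation $\kappa$ of degree $1$ which vanishes on the coefficients may be prescribed freely on the generators, and the equation $\varphi-\psi=\partial\kappa+\kappa\partial$ may be checked on the generators. We define $\kappa$ first on the faces and then on $x,y,z,w$. At each generator $s$, the element $\varphi(s)-\psi(s)-\kappa(\partial s)$ is a cycle of positive degree, and we take $\kappa(s)$ to be a primitive.
\end{proof}

\section{The commutative case}\label{sec:comm}

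Let $\cS=\Z[H_1(\Lambda)]$, a Laurent polynomial ring in $2g$ variables. Up to a stabilization, $\cA$ is obtained from $\cB$ by making the coefficients central \cite[Theorem 1.4 and Section 6.2]{Sa}. We therefore take $\cA=\cS\langle F,x,y,z,w\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
We have $\cO=\cS/\fa$, where $\fa$ is generated by the elements $\partial f$. Each graded piece of $\cA$ is a finite $\cS$-module, so each $H_j(\cA)$ is a finite $\cO$-module. It suffices to prove that $H_j(\cA)_\fp$ is free of rank $d_j$ over $\cO_\fp$ for every prime $\fp\supset\fa$.

By Theorem \ref{thm:derived} with $r=1$, the scheme $\operatorname{Spec}\cO$ is smooth over $\Z$ of relative dimension $g$. The torus $\operatorname{Spec}\cS$ is smooth of relative dimension $2g$. Hence $\fa_\fp$ is generated by a regular sequence of length $g$, and any $g$ generators of $\fa_\fp$ form a regular sequence.

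On generators, the differential is a complex of $\cS$-linear maps $\cS^4\to\cS^n\to\cS$. Over the residue field of $\fp$, the first map is given by \eqref{eq:linear}. Its coefficient matrices are traceless, and those of the three faces at a vertex are linearly independent, as in Corollary \ref{cor:degenerate}. So it has rank $3$. After a linear change of generators over $\cS_\fp$, we can therefore remove three stabilizations. What remains is a free $\cS_\fp$-algebra on generators $y_1,\dots,y_g$ of degree $1$ and one generator $a$ of degree $2$.

The elements $s_i=\partial y_i$ generate $\fa_\fp$, so they form a regular sequence. The coefficients of $\partial a$ are a relation among them. Hence
$$\partial a=\sum_{i<j}c_{ij}(s_iy_j-s_jy_i)=\partial\Big(\sum_{i<j}c_{ij}y_iy_j\Big)$$
for some $c_{ij}\in\cS_\fp$. After changing $a$, we may assume that $\partial a=0$.

Our complex is now $\cS_\fp\otimes\cT$, where $\cT=\Z\langle y_1,\dots,y_g,a\rangle$, with differential $\sum s_i\iota_i$. Here $\iota_i$ is the odd derivation with $\iota_i(y_j)=\delta_{ij}$ and $\iota_i(a)=0$. Viewing $y_j$ as the operator of left multiplication, we have
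$$\iota_i^2=0,\qquad\iota_i\iota_j+\iota_j\iota_i=0,\qquad\iota_iy_j+y_j\iota_i=\delta_{ij}.$$
It follows that $\cT=\ker\iota_1\oplus y_1\ker\iota_1$, and that $\ker\iota_1$ is preserved by $y_j$ and $\iota_j$ for $j>1$. By induction,
$$\cT=\bigoplus_{i_1<\dots<i_l}y_{i_1}\cdots y_{i_l}\,\cT',\qquad\text{where }\cT'=\bigcap_i\ker\iota_i.$$
Thus the complex is the tensor product of $\cT'$ with the Koszul complex of $s_1,\dots,s_g$, and its homology is $\cO_\fp\otimes\cT'$. The graded abelian group $\cT'$ is free. By the last display, its Poincar\'e series is that of $\cT$ divided by $(1+t)^g$. Since $\cT$ has Poincar\'e series $1/(1-gt-t^2)$, the theorem follows.
\end{proof}

\end{document}
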